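\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sF}{\mathsf{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the nonlinear Hodge correspondence]{A short proof of the nonlinear Hodge correspondence for sub-fibrations and morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
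\subjclass[2020]{53C07, 53C55, 53D20, 32L05}
\keywords{nonlinear harmonic bundle, comoment map, fiber integration, Higgs morphism, flat morphism}

\begin{document}
\begin{abstract}
Li and Sheng proved that a sub-fibration of a nonlinear harmonic bundle, or a morphism between two such bundles, is flat exactly when it is Higgs and has degree zero. We give a short self-contained proof under the same hypotheses. It rests on formulas for two differential forms on the total space. The first formula computes the degree. The second, integrated along the fibers of a flat sub-fibration, gives an exact form that is nonnegative on complex lines, and Stokes' theorem finishes the proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{LS26a}, Li and Sheng extended the notions of Higgs field and harmonic metric from vector bundles to fiber bundles with K\"ahler fibers. In \cite{LS26b}, they compared the flat and the Higgs morphisms between the resulting nonlinear harmonic bundles. The purpose of this note is to simplify the proof of that comparison.

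For a harmonic vector bundle over a compact K\"ahler manifold, flat sections and Higgs sections coincide \cite[Lem.~1.2]{Si92}. Moreover, a subbundle is flat if and only if it is a Higgs subbundle of degree zero \cite[Prop.~3.2]{Co88}, \cite[Lem.~3.2]{Si88}. In a nonlinear harmonic bundle $f:X\to S$, sections and subbundles are both replaced by \emph{sub-fibrations} $u:\Sigma\to X$, which are families of immersed complex submanifolds of the fibers. A compact sub-fibration has a \emph{combined degree} $\deg_\zeta(\Sigma,u)$. All definitions are recalled below. Assumption \ref{as:comoment} consists of the four assumptions of \cite{LS26b}, together with the requirement made there that the connection preserve the bundle $\fk$ of Killing fields.

\begin{theorem}[{\cite[Th.~1.11]{LS26b}}; Theorem \ref{thm:subfib}]\label{thm:intro_subfib}
Let $f:X\to S$ be a nonlinear harmonic bundle satisfying Assumption \ref{as:comoment}, and let $(\Sigma,u)$ be a sub-fibration with $(\Sigma,\omega_\Sigma)$ compact semi-K\"ahler.
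\begin{enumerate}[label=(\roman*)]
\item If $(\Sigma,u)$ is flat, then it is Higgs and $\deg_\zeta(\Sigma,u)=0$.
\item If $(\Sigma,u)$ is Higgs, then $\deg_\zeta(\Sigma,u)\ge0$, with equality if and only if it is flat.
\end{enumerate}
\end{theorem}

This includes sections and ramified multi-sections. Applied to graphs, it gives the correspondence for morphisms.

\begin{theorem}[{\cite[Th.~1.12]{LS26b}}; Theorem \ref{thm:morphism}]\label{thm:intro_morphism}
Let $f_i:X_i\to S$ \textup($i=1,2$\textup) be nonlinear harmonic bundles satisfying Assumption \ref{as:comoment}. Suppose that $X_1$ is compact and has a semi-K\"ahler metric $\omega_\Sigma$ for the complex structure given by $\dbar_1$. Let $\sF:X_1\to X_2$ be a smooth fiberwise holomorphic map over $S$.
\begin{enumerate}[label=(\roman*)]
\item If $\sF$ is flat, then it is Higgs and $\deg_\zeta(\sF)=0$.
\item If $\sF$ is Higgs, then $\deg_\zeta(\sF)\ge0$, with equality if and only if $\sF$ is flat.
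\end{enumerate}
\end{theorem}

To our knowledge, the only earlier proof is that of \cite[\S3--6]{LS26b}. It transports all the structure to the base change $\Sigma\times_SX$, where $u$ becomes a section. There it uses a $D^c$-$D$ identity, obtained by applying a nonlinear Bochner--Kodaira--Nakano identity to two auxiliary connections. When the fibers of $\Sigma$ have positive dimension, a tangential error term remains. A second, fiber-integrated $D^c$-$D$ identity is therefore proved, using parallel transport and a first variation formula for immersed submanifolds. Finally, a semi-K\"ahler metric on $S$ is constructed by the root extraction of Michelsohn \cite{Mi82}.

We need none of these steps. We write the flat connection as $\nabla+J\psi$, where $\psi$ is a real $1$-form with values in Killing fields, and compute two forms $\Omega$ and $\D\gamma$ on $X$ itself (Proposition \ref{prop:two_forms}). The statements about the degree are the trace of the first formula. For the main implication, that flat implies Higgs, we integrate the exact form $u^*(\D\gamma\wedge\omega_X^k)$ along the $k$-dimensional complex fibers of $\Sigma\to S$. A fiber integral may be evaluated on any lifts of tangent vectors, and we choose lifts whose covariant derivative is normal to the fiber. No tangential term then arises, and the integrand is the squared normal component of $\psi$. We pull the result back to $\Sigma$ and apply Stokes' theorem there, so no metric on $S$ is used.

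Several ingredients are borrowed. The form $\gamma$ and its fiber integral (both up to sign), and the passage to graphs, are from \cite{LS26b}. The minimal coupling formula is from \cite{GLS96}, and Mundet i Riera \cite[\S7]{Mu00} already used it in place of the K\"ahler identities for sections of K\"ahler fibrations. Lifts orthogonal to the fibers are a standard tool for differentiating fiber integrals; see Schumacher \cite{Sc12}. The positivity we obtain is a relative of the convexity of the Chow norm \cite{Zh96,PS04}. Our contribution is the shorter argument. No result of \cite{LS26a,LS26b} is used in it.

Section \ref{sec:calculus} puts the definitions in real form, and Section \ref{sec:forms} proves the two formulas. The Bochner--Kodaira--Nakano, $D'$-$D''$ and $D^c$-$D$ identities of \cite{LS26b} are recovered along the way. Sections \ref{sec:subfib} and \ref{sec:morphism} treat sub-fibrations and morphisms.

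\section{Differential calculus in real terms}\label{sec:calculus}
This section fixes the notation. All tangent bundles are real, and a $(1,0)$-vector $v$ of \cite{LS26b} is identified with $v+\bar v$. The base $S$ is a complex manifold of dimension $n\ge1$. We write $j$ for the complex structure of $S$ or $\Sigma$, and $J$ for that of the fibers of $X$.

\subsection{Hermitian manifolds}
Let $(\Sigma,\omega_\Sigma)$ be a Hermitian manifold of complex dimension $N$, with local orthonormal frame $e_1,je_1,\dots,e_N,je_N$. The trace of a $2$-form $\eta$ is $\Lambda\eta=\sum_i\eta(e_i,je_i)$, so that $N\eta\wedge\omega_\Sigma^{N-1}=(\Lambda\eta)\,\omega_\Sigma^N$. The metric is \emph{semi-K\"ahler} if $\D\,\omega_\Sigma^{N-1}=0$.

Let $(E,J,\omega)$ be a Hermitian vector bundle on $\Sigma$, with inner product $\langle a,b\rangle=\omega(a,Jb)$. For $E$-valued $1$-forms put
\[
\langle L,M\rangle=\tfrac12\sum_i\bigl(\langle Le_i,Me_i\rangle+\langle Lje_i,Mje_i\rangle\bigr).
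\]
The complex-linear part $L^{1,0}$ and the antilinear part $L^{0,1}$ of $L$ are orthogonal. Since $Lje_i=J(L^{1,0}e_i-L^{0,1}e_i)$, we have
\begin{equation}\label{eq:trace}
\sum_i\omega(Le_i,Lje_i)=|L^{1,0}|^2-|L^{0,1}|^2.
\end{equation}

\begin{lemma}\label{lem:stokes}
Let $\beta$ be a $1$-form on a compact semi-K\"ahler manifold $\Sigma$. If $\D\beta(\xi,j\xi)\ge0$ for all $\xi\in T\Sigma$, then $\D\beta(\xi,j\xi)=0$ for all $\xi$.
\end{lemma}
\begin{proof}
We have $\int_\Sigma(\Lambda\,\D\beta)\,\omega_\Sigma^N=N\int_\Sigma\D(\beta\wedge\omega_\Sigma^{N-1})=0$. Hence each term $\D\beta(e_i,je_i)$ vanishes, and $e_1$ can be any unit vector.
\end{proof}

\subsection{Covariant derivatives}
Let $f:X\to S$ be a smooth fiber bundle with connected fibers $X_s$, carrying a smooth family $(J,\omega)$ of K\"ahler structures. Let $\omega_X$ be a real $2$-form on $X$ that restricts to $\omega$ on the fibers. The $\omega_X$-orthogonal complement of the vertical bundle $T_{X/S}$ defines a connection $\nabla$. Write $H_V$ for the horizontal lift of $V\in TS$, write $A^\vv$ for the vertical part of $A\in TX$, and put $\omega_X^H(V,W)=\omega_X(H_V,H_W)$. If $A,B\in T_xX$ lie over $V,W$, then
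\begin{equation}\label{eq:split}
\omega_X(A,B)=\omega(A^\vv,B^\vv)+\omega_X^H(V,W).
\end{equation}
The $\dbar$-operator of $f$ corresponds to the almost complex structure on $X$ that equals $J$ on the fibers and makes $V\mapsto H_V$ complex-linear.

Let $u:\Sigma\to X$ be a smooth map from a Hermitian manifold such that $\pi:=f\circ u$ is holomorphic. With values in $E:=u^*T_{X/S}$, define
\[
\nabla u:=(\D u)^\vv,\qquad \partial u:=(\nabla u)^{1,0},\qquad \dbar u:=(\nabla u)^{0,1}.
\]
Pulling back \eqref{eq:split} and applying \eqref{eq:trace} gives
\[
|\partial u|^2-|\dbar u|^2=\Lambda(u^*\omega_X-u^*\omega_X^H).
\]
For a section, this is the nonlinear Bochner--Kodaira--Nakano identity \cite[Th.~1.1]{LS26b}.

\subsection{Nonlinear harmonic bundles}
From now on $\nabla$ is a \emph{K\"ahler connection}, meaning that the local flows of the fields $H_V$ preserve $J$ and $\omega$. For a $1$-form $\eta$ on $S$ with values in vector fields on the fibers, put
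\[
\D_\nabla\eta(V,W)=[H_V,\eta_W]-[H_W,\eta_V]-\eta_{[V,W]}.
\]
This is a tensor in $V$ and $W$, and $\D_\nabla(J\eta)=J\,\D_\nabla\eta$. The curvature of $\nabla$ is $F_\nabla(V,W)=[H_V,H_W]-H_{[V,W]}$.

Let $\fk\to S$ be a smooth real vector bundle whose fiber $\fk_s$ is a space of holomorphic Killing fields on $X_s$ with $\fk_s\cap J\fk_s=0$. An \emph{almost Higgs field} is a complex-linear $1$-form $\theta=a+Jb$ with $a,b\in A^1(S,\fk)$, and its \emph{conjugate} is $\bar\theta=-a+Jb$. Complex linearity says that $a_V=b_{jV}$. Setting $\psi:=2b$ and $(\psi j)_V:=\psi_{jV}$, we obtain
\begin{equation}\label{eq:psi}
\theta=\tfrac12(J\psi+\psi j)=(J\psi)^{1,0},\qquad \bar\theta=\tfrac12(J\psi-\psi j)=(J\psi)^{0,1}.
\end{equation}
Let $D$ be the connection with horizontal lifts $H_V+\theta_V+\bar\theta_V=H_V+J\psi_V$. The fields $\psi_V$ are holomorphic, so $[J\psi_V,J\psi_W]=-[\psi_V,\psi_W]$, and the curvature of $D$ is
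\begin{equation}\label{eq:FD}
F_D(V,W)=F_\nabla(V,W)+J\,\D_\nabla\psi(V,W)-[\psi_V,\psi_W].
\end{equation}

\begin{definition}
These data form a \emph{nonlinear harmonic bundle} if $F_D=0$ and $(\dbar,\theta)$ is a Higgs bundle. The latter means that the almost complex structure of $X$ is integrable, that $\theta$ is holomorphic, and that $[\theta_V,\theta_W]=0$.
\end{definition}

In holomorphic coordinates on $S$, holomorphicity of $\theta$ reads $[H_{\partial_x},\theta_V]+J[H_{\partial_y},\theta_V]=0$ for each coordinate $x+\I y$ and each coordinate field $V$. Taking $V=\partial_x$ and applying $J$ gives
\begin{equation}\label{eq:hol}
\D_\nabla\theta(V,jV)=0.
\end{equation}
Any nonzero tangent vector is $\partial_x$ in some chart, so \eqref{eq:hol} holds for all $V\in TS$.

\begin{assumption}\label{as:comoment}
There is a family $\fh$ of Lie algebras $\fh_s$ of Hamiltonian vector fields on $X_s$ with the following properties. A section of $\fh$ means a smooth vertical field lying in $\fh_s$ on each fiber.
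\begin{enumerate}[label=(\arabic*)]
\item $\fk_s\subset\fh_s$.
\item There are linear maps $\mu:\fh_s\to C^\infty(X_s,\mathbb R)$, taking sections of $\fh$ to smooth functions on $X$, such that $\D_{X_s}\mu(\xi)=-\iota_\xi\omega$ and $\mu([\xi,\eta])=\omega(\xi,\eta)$.
\item The operators $[H_V,\cdot\,]$ preserve the local sections of $\fk$ and of $\fh$, and $H_V\mu(\xi)=\mu([H_V,\xi])$.
\item $\omega_X$ is closed, and $F_\nabla$ takes values in $\fh$.
\end{enumerate}
In \cite{LS26b}, $\fh_s$ is either $\fk_s$ or the algebra of all Hamiltonian fields.
\end{assumption}

\begin{lemma}\label{lem:structure}
In a nonlinear harmonic bundle whose connection $\nabla$ preserves $\fk$, every $V\in TS$ satisfies
\[
\D_\nabla(\psi j)(V,jV)=0,\qquad F_\nabla(V,jV)=[\psi_V,\psi_{jV}].
\]
\end{lemma}
\begin{proof}
By \eqref{eq:psi} and \eqref{eq:hol}, $\D_\nabla(\psi j)(V,jV)+J\,\D_\nabla\psi(V,jV)=0$. The first term lies in $\fk$ and the second in $J\fk$, so both vanish. Now use $F_D=0$ in \eqref{eq:FD}.
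\end{proof}

For $u:\Sigma\to X$ as above, let $\psi u$ be the $E$-valued $1$-form $\xi\mapsto\psi_{\D\pi(\xi)}|_u$, and define $\theta u$ and $\bar\theta u$ likewise. Since $\pi$ is holomorphic, $\theta u=(J\psi u)^{1,0}$ and $\bar\theta u=(J\psi u)^{0,1}$. Put
\[
D'u=\partial u-\bar\theta u,\qquad D''u=\dbar u-\theta u,\qquad Du=D'u+D''u=\nabla u-J\psi u.
\]

\section{Two forms on the total space}\label{sec:forms}
In this section and the next, $f:X\to S$ is a nonlinear harmonic bundle satisfying Assumption \ref{as:comoment}.

We first recall the minimal coupling formula \cite[Eq.~(1.12)]{GLS96}, with its proof. If $Z$ is a vertical field, then so is $[Z,H_V]$, and therefore
\begin{align*}
0=\D\omega_X(Z,H_V,H_W)&=Z\bigl(\omega_X^H(V,W)\bigr)-\omega\bigl(F_\nabla(V,W),Z\bigr)\\
&=Z\bigl(\omega_X^H(V,W)+\mu(F_\nabla(V,W))\bigr).
\end{align*}
As the fibers are connected, $\omega_X^H+\mu(F_\nabla)=f^*\zeta$ for a $2$-form $\zeta$ on $S$. Define a $2$-form $\Omega$ and a $1$-form $\gamma$ on $X$ by
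\[
\Omega:=\omega_X-f^*\zeta,\qquad \gamma(A):=\mu(\psi_{jV})(x)\quad\text{for }A\in T_xX\text{ over }V.
\]
Note that $\gamma$ restricts to zero on the fibers.

\begin{proposition}\label{prop:two_forms}
If $A,B\in T_xX$ lie over $V$ and $jV$ respectively, then
\begin{align}
\Omega(A,B)&=\omega(A^\vv,B^\vv)-\omega(J\psi_V,J\psi_{jV}),\label{eq:Omega}\\
\D\gamma(A,B)&=\langle A^\vv,J\psi_V\rangle+\langle B^\vv,J\psi_{jV}\rangle.\label{eq:dgamma}
\end{align}
\end{proposition}
\begin{proof}
By \eqref{eq:split} and the definition of $\zeta$,
\begin{equation}\label{eq:Omega_general}
\Omega(A,B)=\omega(A^\vv,B^\vv)-\mu\bigl(F_\nabla(V,jV)\bigr).
\end{equation}
By Lemma \ref{lem:structure}, $\mu(F_\nabla(V,jV))=\omega(\psi_V,\psi_{jV})=\omega(J\psi_V,J\psi_{jV})$. This proves \eqref{eq:Omega}.

Next, extend $V$ to a local field, and extend $A,B$ to fields lying over $V,jV$. For a section $\xi$ of $\fh$, Assumption \ref{as:comoment}\,(2) and (3) give
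\[
A\,\mu(\xi)=\mu([H_V,\xi])+\omega(A^\vv,\xi)=\mu([H_V,\xi])-\langle A^\vv,J\xi\rangle,
\]
and similarly for $B$. Insert this in $\D\gamma(A,B)=A\gamma(B)-B\gamma(A)-\gamma([A,B])$, where $\gamma(B)=-\mu(\psi_V)$ and $\gamma(A)=\mu(\psi_{jV})$. The result is
\begin{equation}\label{eq:dgamma_general}
\D\gamma(A,B)=\langle A^\vv,J\psi_V\rangle+\langle B^\vv,J\psi_{jV}\rangle+\mu\bigl(\D_\nabla(\psi j)(V,jV)\bigr),
\end{equation}
and the last term vanishes by Lemma \ref{lem:structure}.
\end{proof}

\begin{remark}
Formulas \eqref{eq:Omega_general} and \eqref{eq:dgamma_general} do not use harmonicity. Pull them back by a section $u$ and take traces. Using \eqref{eq:trace}, \eqref{eq:psi} and \eqref{eq:FD}, we get
\begin{align*}
|D'u|^2-|D''u|^2&=\Lambda u^*\bigl(\Omega+\mu(F_D-\D_\nabla\theta-\D_\nabla\bar\theta)\bigr),\\
|D''u-D'u|^2-|Du|^2=4\langle\nabla u,J\psi u\rangle&=2\Lambda u^*\bigl(\D\gamma+\mu(\D_\nabla\bar\theta-\D_\nabla\theta)\bigr).
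\end{align*}
These are the $D'$-$D''$ and $D^c$-$D$ identities of \cite[Th.~1.8]{LS26b}. There $-\gamma$ is called $\alpha$, and the $(1,1)$-parts of $\D_\nabla\theta$ and $\D_\nabla\bar\theta$ are the real forms of $G^{1,1}_{D''}$ and $G^{1,1}_{D'}$. We shall not need them.
\end{remark}

\section{Higgs sub-fibrations and flat sub-fibrations}\label{sec:subfib}

\subsection{Sub-fibrations and their degree}
\begin{definition}
A compact \emph{sub-fibration} of relative dimension $k\ge0$ is a smooth map $u:\Sigma\to X$ from a compact complex manifold of dimension $N=n+k$ such that $\pi=f\circ u$ is holomorphic and surjective, with $k$-dimensional fibers $\Sigma_s$. If $k\ge1$, we also require that $\pi$ be a submersion and that each $u:\Sigma_s\to X_s$ be a holomorphic immersion.
\end{definition}

Let $T\subset E$ be the complex subbundle $\D u(T_{\Sigma/S})$ if $k\ge1$, and let $T=0$ if $k=0$. Superscripts $\top$ and $\perp$ denote the orthogonal projections onto $T$ and $T^\perp$. Both commute with $J$. The sub-fibration is \emph{flat} if $(Du)^\perp=0$, and \emph{Higgs} if $(D''u)^\perp=0$.

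\begin{definition}[{\cite[\S5.4]{LS26b}}]
Fix a Hermitian metric $\omega_\Sigma$. Let $\omega_\partial$ and $\omega_{\dbar}$ be the real $(1,1)$-forms on $\Sigma$ whose values on $(\xi,j\xi)$ are $|\partial u(\xi)^\top|^2$ and $|\dbar u(\xi)^\top|^2$. The \emph{combined degree} is
\[
\deg_\zeta(\Sigma,u)=\int_\Sigma(u^*\Omega-\omega_\partial+\omega_{\dbar})\wedge\omega_\Sigma^{N-1}+\frac1N\int_\Sigma\bigl(|(\theta u)^\top|^2-|(\bar\theta u)^\top|^2\bigr)\,\omega_\Sigma^N.
\]
\end{definition}

\begin{proposition}\label{prop:degree}
Every compact sub-fibration satisfies
\[
N\deg_\zeta(\Sigma,u)=\int_\Sigma\bigl(|(D'u)^\perp|^2-|(D''u)^\perp|^2\bigr)\,\omega_\Sigma^N.
\]
\end{proposition}
\begin{proof}
Apply \eqref{eq:Omega} with $A=\D u(e_i)$ and $B=\D u(je_i)$, and sum over $i$. By \eqref{eq:trace},
\[
\Lambda u^*\Omega=|\partial u|^2-|\dbar u|^2-|\theta u|^2+|\bar\theta u|^2.
\]
The other four terms in the degree cancel the $T$-components of these four. What remains is $|(D'u)^\perp|^2-|(D''u)^\perp|^2$, since forms of different type are orthogonal.
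\end{proof}

\subsection{The correspondence}
We use the standard fiber integral (see \cite[\S2.1]{Sc12}). Let $\pi:\Sigma\to S$ be a proper holomorphic submersion with $k$-dimensional fibers, and let $\tau$ be a $(2k+p)$-form on $\Sigma$. Then
\[
(\pi_*\tau)(V_1,\dots,V_p)=\int_{\Sigma_s}\tau(\widetilde V_1,\dots,\widetilde V_p,\,\cdot\,)
\]
for any lifts $\widetilde V_i$ of $V_i\in T_sS$ along $\Sigma_s$, and $\D\pi_*\tau=\pi_*\D\tau$.

\begin{proposition}\label{prop:flat}
If $(\Sigma,u)$ is flat and $\Sigma$ is compact semi-K\"ahler, then
\[
(\psi u)^\perp=0\qquad\text{and}\qquad(\nabla u)^\perp=0.
\]
\end{proposition}
\begin{proof}
Flatness says that $(\nabla u)^\perp=J(\psi u)^\perp$, so it suffices to prove the first equality. If $k=0$, then \eqref{eq:dgamma} gives
\[
\D(u^*\gamma)(\xi,j\xi)=|\psi u(\xi)|^2+|\psi u(j\xi)|^2,
\]
and Lemma \ref{lem:stokes} applies.

Let $k\ge1$. The form $\sigma:=u^*\omega_X$ is closed and restricts to a K\"ahler form on each $\Sigma_s$. Put
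\[
\beta:=\pi_*(u^*\gamma\wedge\sigma^k),\qquad\text{so that}\qquad\D\beta=\pi_*(u^*\D\gamma\wedge\sigma^k).
\]
Since $\nabla u$ maps $T_{\Sigma/S}$ isomorphically onto $T$, each $V\in T_sS$ has a unique lift $\widetilde V$ along $\Sigma_s$ with $\nabla u(\widetilde V)\in T^\perp$. By flatness, $\nabla u(\widetilde V)=J\psi_V^\perp$, where $\psi_V$ is evaluated along $u$.

By \eqref{eq:split}, $\sigma(\widetilde V,Z)=\omega(\nabla u(\widetilde V),\D u(Z))=0$ for $Z$ tangent to $\Sigma_s$, because $T$ is complex. Thus the $1$-forms $\iota_{\widetilde V}\sigma$ restrict to zero on $\Sigma_s$. So does the $2$-form $u^*\D\gamma$, since $u^*\gamma$ does. Contract $u^*\D\gamma\wedge\sigma^k$ with $\widetilde V$ and $\widetilde{jV}$ and restrict to $\Sigma_s$. The only term that survives is the one in which both vectors are inserted in $u^*\D\gamma$. Hence, by \eqref{eq:dgamma},
\begin{equation}\label{eq:positivity}
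\D\beta(V,jV)=\int_{\Sigma_s}u^*\D\gamma(\widetilde V,\widetilde{jV})\,\sigma^k=\int_{\Sigma_s}\bigl(|\psi_V^\perp|^2+|\psi_{jV}^\perp|^2\bigr)\,\sigma^k\ge0.
\end{equation}
As $\pi$ is holomorphic, Lemma \ref{lem:stokes} applies to $\pi^*\beta$. As $\pi$ is a surjective submersion, it follows that \eqref{eq:positivity} vanishes for every $V\in TS$. Therefore $(\psi u)^\perp=0$.
\end{proof}

\begin{theorem}\label{thm:subfib}
Let $(\Sigma,u)$ be a compact sub-fibration with a Hermitian metric $\omega_\Sigma$.
\begin{enumerate}[label=(\roman*)]
\item If it is flat, then $\deg_\zeta(\Sigma,u)=0$. If moreover $\omega_\Sigma$ is semi-K\"ahler, then it is Higgs.
\item If it is Higgs, then $\deg_\zeta(\Sigma,u)\ge0$, with equality if and only if it is flat.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We have $(D'u)^\perp=-(D''u)^\perp$, so the degree vanishes by Proposition \ref{prop:degree}. In the semi-K\"ahler case, Proposition \ref{prop:flat} gives $(\dbar u)^\perp=0$ and $(\theta u)^\perp=0$ on taking types.

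(ii) We have $(D'u)^\perp=(Du)^\perp$, so Proposition \ref{prop:degree} gives $N\deg_\zeta(\Sigma,u)=\int_\Sigma|(Du)^\perp|^2\,\omega_\Sigma^N$.
\end{proof}

The case $\Sigma=S$, $\pi=\mathrm{id}$ is the correspondence for sections.

\begin{corollary}[{\cite[Cor.~1.9]{LS26b}}]
If $(S,\omega_S)$ is compact semi-K\"ahler, then a section $u$ satisfies $Du=0$ if and only if $D''u=0$ and $\int_S(u^*\omega_X-\zeta)\wedge\omega_S^{n-1}=0$.
\end{corollary}

\begin{remark}
As in \cite{LS26b}, each half of the argument needs less than the full Assumption \ref{as:comoment}. Proposition \ref{prop:degree} does not use the identity $H_V\mu(\xi)=\mu([H_V,\xi])$. Proposition \ref{prop:flat} holds without (4). Indeed, $\nabla$ preserves $\omega$, so $\D\omega_X$ vanishes whenever two of its arguments are vertical. The extra term $u^*\gamma\wedge\D\sigma\wedge\sigma^{k-1}$ then needs three non-vertical arguments, and its fiber integral is zero. For $k\ge1$, one may also assume that $S$, rather than $\Sigma$, is semi-K\"ahler, and apply Lemma \ref{lem:stokes} to $\beta$ itself.
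\end{remark}

\section{Higgs morphisms and flat morphisms}\label{sec:morphism}
Let $f_i:X_i\to S$ ($i=1,2$) be nonlinear harmonic bundles satisfying Assumption \ref{as:comoment}, with $X_1$ compact. Their data carry the index $i$. Let $\sF:X_1\to X_2$ be a smooth fiberwise holomorphic map over $S$.

\begin{definition}
The map $\sF$ is a \emph{flat morphism} if $\D\sF(H^1_V+J\psi^1_V)=H^2_V+J\psi^2_V$ for all $V\in TS$. It is a \emph{Higgs morphism} if it is holomorphic and $\D\sF(\theta^1_V)=\theta^2_V$ for all $V$.
\end{definition}

Equip $X=X_1\times_SX_2$ with the sum $\omega_X$ of the pullbacks of $\omega_{X_1}$ and $\omega_{X_2}$, and with
\[
\fk=\fk_1\oplus\fk_2,\quad \fh=\fh_1\oplus\fh_2,\quad \psi=(\psi^1,\psi^2),\quad \mu(\xi_1,\xi_2)=\mu_1(\xi_1)+\mu_2(\xi_2).
\]
Then $H_V=(H^1_V,H^2_V)$, and all brackets are computed factor by factor. So $X$ is a nonlinear harmonic bundle satisfying Assumption \ref{as:comoment}, with $\zeta=\zeta_1+\zeta_2$. The graph $u=(\mathrm{id},\sF):X_1\to X$ is a compact sub-fibration with $\Sigma=X_1$ and $\pi=f_1$. Given a Hermitian metric $\omega_\Sigma$ on $X_1$, one defines $\deg_\zeta(\sF):=\deg_\zeta(X_1,u)$.

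\begin{lemma}\label{lem:graph}
The map $\sF$ is a flat \textup(resp.\ Higgs\textup) morphism if and only if its graph is a flat \textup(resp.\ Higgs\textup) sub-fibration.
\end{lemma}
\begin{proof}
On $E=T_{X_1/S}\oplus\sF^*T_{X_2/S}$, the map $q(a_1,a_2)=a_2-\D\sF(a_1)$ is complex-linear with kernel $T$. If $\xi\in TX_1$ lies over $V$, then $\nabla u(\xi)=(\xi-H^1_V,\,\D\sF(\xi)-H^2_V)$. Hence
\begin{align*}
q(\nabla u(\xi))&=\D\sF(H^1_V)-H^2_V,\\
q(Du(\xi))&=\D\sF(H^1_V+J\psi^1_V)-(H^2_V+J\psi^2_V),\\
q(\theta u(\xi))&=\theta^2_V-\D\sF(\theta^1_V).
\end{align*}
The second line settles the flat case. By the first line, $q(\dbar u)=0$ if and only if $\D\sF$ is complex-linear on horizontal vectors, that is, if and only if $\sF$ is holomorphic. Together with the third line, this settles the Higgs case.
\end{proof}

Lemma \ref{lem:graph} and Theorem \ref{thm:subfib} give the following, which contains Theorem \ref{thm:intro_morphism}.

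\begin{theorem}\label{thm:morphism}
Let $\omega_\Sigma$ be a Hermitian metric on $X_1$.
\begin{enumerate}[label=(\roman*)]
\item If $\sF$ is a flat morphism, then $\deg_\zeta(\sF)=0$. If moreover $\omega_\Sigma$ is semi-K\"ahler, then $\sF$ is a Higgs morphism.
\item If $\sF$ is a Higgs morphism, then $\deg_\zeta(\sF)\ge0$, with equality if and only if $\sF$ is flat.\qed
\end{enumerate}
\end{theorem}

\end{document}
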